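\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\def\H{{\mathbb{H}}}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\ep{\epsilon}
\def\La{\Lambda}
\def\DD{{\mathcal{D}}}
\def\KK{{\mathcal{K}}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of scattering in $H^1$]{Defocusing Schr\"odinger flows on hyperbolic spaces: a short proof of scattering in $H^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ionescu and Staffilani that the equation
\begin{equation*}
(i\partial_t+\Delta)u=u|u|^{2\sigma}
\end{equation*}
on $\H^d$, $d\geq 2$, is globally well-posed and scatters in $H^1$ for every $\sigma\in(0,2/(d-2))$. The Morawetz inequality comes from translating one horospherical coordinate. The dispersive estimate comes from the heat kernel and Young's inequality. Uniqueness, the uniform Strichartz bounds, and continuous dependence all follow from one linear Volterra inequality.
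\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{Intro}

The subject of this paper is the initial-value problem
\begin{equation}\label{nls}
\begin{cases}
&(i\partial_t+\Delta)u=N(u):=u|u|^{2\sigma};\\
&u(0)=\phi,
\end{cases}
\end{equation}
on the hyperbolic space $\H^d$, where $d\geq 2$ and $0<\sigma<2/(d-2)$. On $\R^d$, all $H^1$ solutions scatter if $2/d<\sigma<2/(d-2)$ \cite{GV2,Na}, and scattering fails if $\sigma\leq 1/d$ \cite{Bar}. On $\H^d$ no lower bound on $\sigma$ is needed. For radial data this was shown by Banica, Carles and Staffilani \cite{BCS} when $d=3$, and by Banica, Carles and Duyckaerts \cite{BCD} in higher dimensions. Anker and Pierfelice \cite{AP} proved sharp dispersive estimates and small data scattering without symmetry assumptions. The general case is due to Ionescu and Staffilani \cite{IS}, and our purpose is to give a simpler proof of their theorem.

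We write
\begin{equation*}
p=2\sigma+2,\qquad \La=(-\Delta)^{1/2},\qquad W(t)=e^{it\Delta},
\end{equation*}
and denote the mass and the energy by
\begin{equation}\label{conserve}
E^0(f)=\|f\|_{L^2},\qquad E^1(f)=\tfrac12\|\nabla f\|_{L^2}^2+\tfrac1p\|f\|_{L^p}^p.
\end{equation}
Let $L^a_IX$ stand for $L^a(I:X)$. Given $q\in(2,(2d+4)/d]$, put $r=2dq/(dq-4)$, so that $q\leq r<\infty$. The spaces $S^0_q(I)\subseteq C(I:L^2)$ and $S^1_q(I)\subseteq C(I:H^1)$ are defined by the norms
\begin{equation*}
\|f\|_{S^0_q(I)}=\max\big(\|f\|_{L^\infty_IL^2},\|f\|_{L^q_IL^r},\|f\|_{L^q_IL^q}\big),\qquad \|f\|_{S^1_q(I)}=\|\La f\|_{S^0_q(I)}.
\end{equation*}
A \emph{solution} on $I$ is a function $u\in C(I:H^1)$ that satisfies the equation in $C(I:H^{-1})$.

\begin{theorem}[Ionescu--Staffilani]\label{Main}
Let $d\geq 2$, $\sigma\in(0,2/(d-2))$, and $q\in(2,(2d+4)/d]$.

(a) (Global well-posedness) For every $\phi\in H^1(\H^d)$ the problem \eqref{nls} has exactly one solution $u\in C(\R:H^1(\H^d))$. The quantities $E^0(u(t))$ and $E^1(u(t))$ are constant, and $\phi\mapsto u$ is continuous from $H^1(\H^d)$ to $S^1_q(-T,T)$ for every $T$.

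(b) (Scattering) For every $T$,
\begin{equation}\label{uniform}
\|u\|_{S^1_q(-T,T)}\leq C(\sigma,q,\|\phi\|_{H^1}),
\end{equation}
and there are unique $u_\pm\in H^1(\H^d)$ with $\|u(t)-W(t)u_\pm\|_{H^1}\to0$ as $t\to\pm\infty$.
\end{theorem}

\begin{remark}
The proof also shows that $u\in L^2_\R W^{1,p}$ and that $\phi\mapsto u$ is continuous into $S^1_q(\R)$.
\end{remark}

As in \cite{IS}, we combine dispersion with a Morawetz inequality. There are three simplifications.

The first is that the nonlinear argument uses a single Lebesgue exponent. The norm $k(t)$ of $W(t):L^{p'}\to L^p$ is integrable on all of $\R$: near $t=0$ because $p$ is subcritical, and near infinity because of the geometry. Duhamel's formula shows that $f(t)=\|u(t)\|_{W^{1,p}}$ satisfies
\begin{equation}\label{idea}
f(t)\leq \|W(t)\phi\|_{W^{1,p}}+C\int_0^tk(t-t')\,\|u(t')\|_{L^p}^{p-2}\,f(t')\,dt'.
\end{equation}
This is linear in $f$, and its coefficient is controlled by the energy and the Morawetz inequality. It replaces the interpolation of space-time norms and the continuity argument of \cite{IS}, and it makes no distinction between $\sigma\leq2/d$ and $\sigma>2/d$. It also yields part (a), for which \cite{IS} refers to Kato's method \cite{Ka}. Working in $L^p$ with inequalities of Volterra type goes back, on $\R^d$, to Lin--Strauss \cite{LS} and Ginibre--Velo \cite{GV1,GV2}.

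The second concerns the Morawetz inequality. In \cite{IS} one constructs a convex radial weight with $\Delta a=1$ and bounded gradient, and justifies the virial identity by mollifying the solution and cutting off the weight. Later papers rely on the same construction or its consequence, see \cite{IPS,SS,SY,ZZZ}. A multiple of a Busemann function has these three properties automatically. More importantly, its gradient flow is a translation in horospherical coordinates, under which each term of the energy scales exactly. A difference quotient then gives a rigorous proof in a few lines. Related multipliers occur in Mourre theory on manifolds with hyperbolic ends \cite{FH}; we have not seen this one used for \eqref{nls}.

The third concerns the linear estimates. The bound for $k(t)$ is due to Anker and Pierfelice \cite{AP}. We reprove it, starting like \cite{Ba,AP} from the explicit kernel. Since we need less than their sharp pointwise bounds, one integration by parts in the variable $\cosh(\dist)$ handles all dimensions. Two applications of Young's inequality replace the Kunze--Stein phenomenon \cite{KS}; this step is an elementary case of the ideas in \cite{He,Io}. We do not use the Fourier transform on $\H^d$, spherical functions, or the dyadic oscillatory integral estimates of \cite{IS}.

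Section \ref{prelim} lists the classical facts that we quote. Section \ref{Stri} contains the linear estimates and Section \ref{Mora} the Morawetz inequality. Theorem \ref{Main} is proved in Section \ref{Proof}.

\section{Preliminaries}\label{prelim}

We write $\|f\|_b=\|f\|_{L^b(\H^d)}$, $(f,g)=\Re\int f\overline{g}\,d\mu$, and $\rho=(d-1)/2$. Constants may depend on $d$, $\sigma$, $q$ and the other exponents present, but not on time intervals.

\subsection{Horospherical coordinates and the heat kernel}
We identify $\H^d$ with the set of points $x=(v,s)\in\R^{d-1}\times\R$, with the metric $e^{-2s}|dv|^2+ds^2$. This is the upper half-space model with height $e^s$. Then
\begin{equation}\label{coord}
\begin{gathered}
d\mu=e^{-2\rho s}\,dv\,ds,\qquad |\nabla f|^2=|\partial_sf|^2+|Zf|^2,\quad\text{where }Z=e^s\nabla_v,\\
\cosh\dist(x,x')=\cosh(s-s')+\tfrac12e^{-s-s'}|v-v'|^2.
\end{gathered}
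\end{equation}

For $z\geq1$ let $\vartheta(z)=(\operatorname{arccosh}z)^2$ and $G_\zeta(z)=e^{-\vartheta(z)/(4\zeta)}$. Let $n=\lceil d/2\rceil$ and $\beta=\rho+1-n$, so that $\beta=0$ for odd $d$ and $\beta=1/2$ for even $d$. For $\zeta>0$ the operator $e^{\zeta\Delta}$ has the kernel $K_\zeta(\cosh\dist(x,x'))$, where
\begin{equation}\label{heat}
K_\zeta(z)=c_d\,\zeta^{-1/2}e^{-\rho^2\zeta}\int_0^\infty h^{-\beta}\,G_\zeta^{(n)}(z+h)\,dh.
\end{equation}
This is the classical formula for the heat kernel \cite{GN}, written in the variable $z=\cosh(\dist)$. For odd $d$ the integral is simply $-G_\zeta^{(\rho)}(z)$.

\subsection{Sobolev spaces and the nonlinearity}
For $1<b<\infty$ let $W^{1,b}$ be the space of $f\in L^b$ with $|\nabla f|\in L^b$, and let $H^1=W^{1,2}$. We use the following standard facts (see \cite{St,An}; they are also background in \cite{IS,AP}).
\begin{itemize}
\item $C_0^\infty$ is dense in $W^{1,b}$, and $\La$ is an isomorphism of $W^{1,b}$ onto $L^b$, consistently in $b$. We take $\|f\|_{1,b}=\|\La f\|_b$ as the norm.
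\item $P_\ep=e^{\ep\Delta}$ is a strongly continuous contraction semigroup on $L^b$. It commutes with $\La$, so the same holds on $W^{1,b}$.
\item $H^1\hookrightarrow L^p$. By duality $L^{p'}\hookrightarrow H^{-1}$, and therefore $\La^{-2}$ maps $L^{p'}$ boundedly to $L^p$.
\end{itemize}

The map $N$ is $C^1$ on $\C=\R^2$, and its differential $N'$ is homogeneous of degree $p-2$. Hence $f\mapsto N'(f)$ is continuous from $L^p$ to $L^{p/(p-2)}$. Put
\begin{equation*}
V(f,g)=C(\|f\|_p+\|g\|_p)^{p-2},\qquad \omega(f,g)=C\|N'(f)-N'(g)\|_{p/(p-2)}.
\end{equation*}
For $C$ large enough, the chain rule and H\"older's inequality with $\frac1{p'}=\frac{p-2}{p}+\frac1p$ give
\begin{align}
\|N(f)-N(g)\|_{p'}&\leq V(f,g)\|f-g\|_p,\label{N0}\\
\|N(f)-N(g)\|_{1,p'}&\leq V(f,g)\|f-g\|_{1,p}+\omega(f,g)\|g\|_{1,p}.\label{N1}
\end{align}
In particular, $N:W^{1,p}\to W^{1,p'}$ is continuous and $\|N(f)\|_{1,p'}\leq V(f,0)\|f\|_{1,p}$.

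\section{Strichartz estimates on hyperbolic spaces}\label{Stri}

Let $\DD F(t)=\int_0^tW(t-t')F(t')\,dt'$, the integral being taken in $H^{-1}$.

\begin{proposition}\label{StriEst}
Let $I$ be an interval containing $0$.

(i) If $\phi\in L^2$, then $\|W(t)\phi\|_{L^2_IL^p}+\|W(t)\phi\|_{S^0_q(I)}\leq C\|\phi\|_2$.

(ii) If $F\in L^2_IL^{p'}$, then $\|\DD F\|_{S^0_q(I)}\leq C\|F\|_{L^2_IL^{p'}}$, and for every interval $J\subseteq I$,
\begin{equation}\label{dual}
\Big\|\int_JW(-t)F(t)\,dt\Big\|_2\leq C\|F\|_{L^2_JL^{p'}}.
\end{equation}
\end{proposition}

The proposition rests on the following dispersive estimate, first proved in \cite{AP}.

\begin{lemma}\label{disp}
Let $2<b<\infty$ and $\theta_b=d(1/2-1/b)$. Then
\begin{equation*}
\|W(t)f\|_b\leq C\,k_b(t)\|f\|_{b'},\qquad k_b(t)=
\begin{cases}
|t|^{-\theta_b}&\text{ if }0<|t|\leq1;\\
|t|^{-3/2}&\text{ if }|t|\geq1.
\end{cases}
\end{equation*}
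\end{lemma}

\begin{proof}[Proof of Lemma \ref{disp}]
The function $\vartheta$ is smooth on $[1,\infty)$, since it is the inverse of $w\mapsto\sum_j w^j/(2j)!$ on $[0,\infty)$. From $\vartheta(z)=(\log z+\log(1+\sqrt{1-z^{-2}}))^2$ we get $|\vartheta^{(j)}(z)|\leq Cz^{-j}\log(2z)$ for $j\geq1$. Fix $\delta\in(0,1/2)$ so small that $\alpha:=\rho-\delta>2\rho/b$. If $\Re\zeta\geq0$ and $\zeta\neq0$, then $|G_\zeta|\leq1$, and the chain rule gives
\begin{equation}\label{Gj}
|G_\zeta^{(j)}(z)|\leq C(|\zeta|^{-1}+|\zeta|^{-j})\,z^{\delta-j},\qquad 1\leq j\leq n.
\end{equation}
Thus \eqref{heat} converges locally uniformly for these $\zeta$. When tested against two functions in $C_0^\infty$, the operator $e^{\zeta\Delta}$ and the kernel $K_\zeta$ give functions of $\zeta$ that are continuous on this set, holomorphic in its interior, and equal for $\zeta>0$. Hence $W(t)$ has the kernel $K_{it}(\cosh\dist(x,x'))$.

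\emph{The case $|t|\leq1$.} Here $|G_{it}^{(j)}|\leq C|t|^{-j}$ for $0\leq j\leq n$. Split the integral in \eqref{heat} at $h=|t|$ and integrate by parts once on $h\geq|t|$. Since $h^{-\beta}$ is nonincreasing, the integral is bounded by
\begin{equation*}
2|t|^{1-\beta}\sup|G_{it}^{(n)}|+2|t|^{-\beta}\sup|G_{it}^{(n-1)}|\leq C|t|^{1-\beta-n}=C|t|^{-\rho}.
\end{equation*}
So $\|W(t)\|_{L^1\to L^\infty}\leq C|t|^{-d/2}$, and we interpolate with $\|W(t)\|_{L^2\to L^2}=1$.

\emph{The case $|t|\geq1$.} By \eqref{Gj},
\begin{equation*}
|K_{it}(z)|\leq C|t|^{-3/2}\int_0^\infty h^{-\beta}(z+h)^{\delta-n}\,dh=C|t|^{-3/2}z^{-\alpha}.
\end{equation*}
It remains to prove that
\begin{equation}\label{KS}
\iint(\cosh\dist(x,x'))^{-\alpha}|f(x)||g(x')|\,d\mu(x)d\mu(x')\leq C\|f\|_{b'}\|g\|_{b'}.
\end{equation}
Let $f_1=e^{-2\rho s/b'}|f|$, so that $\|f_1\|_{L^{b'}(\R^d)}=\|f\|_{b'}$, and define $g_1$ in the same way. By \eqref{coord}, the left side of \eqref{KS} is the Lebesgue integral of $H_{s,s'}(v-v')f_1(v,s)g_1(v',s')$, where
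\begin{equation*}
H_{s,s'}(v)=e^{-2\rho(s+s')/b}\big(\cosh(s-s')+\tfrac12e^{-s-s'}|v|^2\big)^{-\alpha}.
\end{equation*}
Since $\alpha b>2\rho=d-1$, rescaling $v$ gives
\begin{equation*}
\|H_{s,s'}\|_{L^{b/2}(\R^{d-1})}=C(\cosh(s-s'))^{2\rho/b-\alpha},
\end{equation*}
and this function of $s-s'$ belongs to $L^{b/2}(\R)$. Young's inequality, applied first in $v$ and then in $s$, proves \eqref{KS}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{StriEst}]
Let $(a,b)$ be one of the pairs $(2,p)$, $(q,r)$, $(q,q)$. Convolution with $k_b$ maps $L^{a'}(\R)$ to $L^a(\R)$. For the first pair this holds because $\sigma<2/(d-2)$ means $\theta_p<1$, so that $k_p\in L^1(\R)$. For the other two, $\theta_q\leq\theta_r=2/q<1$, so $k_b(t)\leq|t|^{-2/q}$ and the Hardy--Littlewood--Sobolev inequality applies. Hence, for test functions $F$,
\begin{equation*}
\Big\|\int W(-t)F(t)\,dt\Big\|_2^2=\iint\big(W(t-t')F(t'),F(t)\big)\,dt\,dt'\leq C\|F\|^2_{L^{a'}_\R L^{b'}}.
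\end{equation*}
This gives \eqref{dual} by density and (i) by duality.

For $\DD F$ we use the argument of Christ and Kiselev \cite{CK}. We may assume that $I=[0,T]$ and $\|F\|_{L^2_IL^{p'}}=1$. Write $\DD F(t)=W(t)w(t)$ and $\nu(t)=\int_0^t\|F\|_{p'}^2$. By \eqref{dual}, $\|w(t)-w(t')\|_2\leq C|\nu(t)-\nu(t')|^{1/2}$, so $\DD F$ is continuous and bounded in $L^2$. For $j\geq0$ let $w_j(t)$ be the value of $w$ at the first time when $\nu$ equals $2^{-j}\lfloor2^j\nu(t)\rfloor$, and let $w_{-1}=0$. Then $\|w(t)-w_j(t)\|_2\leq C2^{-j/2}$. So $w_j-w_{j-1}$ is a step function with at most $2^j+1$ steps, each of $L^2$ norm at most $C2^{-j/2}$. Applying (i) on each step,
\begin{equation*}
\|W(t)(w_j-w_{j-1})(t)\|_{L^q_IL^b}\leq C2^{j/q-j/2},\qquad b\in\{q,r\}.
\end{equation*}
These bounds are summable because $q>2$.
\end{proof}

\section{A Morawetz inequality}\label{Mora}

\begin{proposition}\label{MoraIneq}
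If $u$ is a solution on $I=[t_1,t_2]$ and $u\in L^2_IW^{1,p}$, then
\begin{equation}\label{mor}
\frac{\rho\sigma}{\sigma+1}\int_I\|u(t)\|_p^p\,dt\leq\sup_{t\in I}\|u(t)\|_2\|\nabla u(t)\|_2.
\end{equation}
\end{proposition}

We use only bounded multipliers, for which no regularization is needed.

\begin{lemma}\label{mult}
Let $B$ be a bounded, complex-linear, skew-adjoint operator on $L^2$ that is also bounded on $H^1$. Then every solution satisfies
\begin{equation}\label{virial}
\frac{d}{dt}\,\frac12(iu,Bu)=(\nabla u,\nabla Bu)+(N(u),Bu).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{mult}]
The real bilinear form $(if,Bg)$ is symmetric. So the increment of $(iu,Bu)$ from $t$ to $t+h$ equals
\begin{equation*}
\big(i(u(t+h)-u(t)),\,B(u(t+h)+u(t))\big).
\end{equation*}
Divide the first entry by $h$ and let $h\to0$. It converges in $H^{-1}$ to $-\Delta u+N(u)$, and the second entry converges in $H^1$ to $2Bu$.
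\end{proof}

\begin{proof}[Proof of Proposition \ref{MoraIneq}]
Let $U_\tau f(v,s)=e^{\rho\tau}f(v,s-\tau)$. By \eqref{coord}, this group is unitary on $L^2$ and strongly continuous on $L^2$ and $L^p$. Its generator is $A=\rho-\partial_s$, and
\begin{equation*}
\partial_sU_\tau=U_\tau\partial_s,\qquad ZU_\tau=e^\tau U_\tau Z.
\end{equation*}
For $0<\tau\leq1$ we apply Lemma \ref{mult} to $B_\tau=(U_\tau-U_{-\tau})/(2\tau)$. We have $(\partial_su,B_\tau\partial_su)=0$ and $(Zu,U_{-\tau}Zu)=(Zu,U_\tau Zu)$, so
\begin{equation}\label{tau}
\frac12(iu,B_\tau u)\Big|_{t_1}^{t_2}=\int_I\Big[\frac{\sinh\tau}{\tau}(Zu,U_\tau Zu)+(N(u),B_\tau u)\Big]\,dt.
\end{equation}
If $b\in\{2,p\}$ and $f\in W^{1,b}$, then $B_\tau f=\frac1{2\tau}\int_{-\tau}^\tau U_\lambda Af\,d\lambda$. Hence $\|B_\tau f\|_b\leq C\|f\|_{1,b}$, and $B_\tau f\to Af$ in $L^b$ as $\tau\to0$. We may therefore let $\tau\to0$ in \eqref{tau}, by dominated convergence. For $f\in W^{1,p}$, integration by parts gives
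\begin{equation*}
(N(f),Af)=\rho\|f\|_p^p-\frac1p\int\partial_s(|f|^p)\,e^{-2\rho s}\,dv\,ds=\rho\Big(1-\frac2p\Big)\|f\|_p^p.
\end{equation*}
Since $(iu,u)=0$, the limit of \eqref{tau} is
\begin{equation*}
-\frac12(iu,\partial_su)\Big|_{t_1}^{t_2}=\int_I\Big[\|Zu\|_2^2+\frac{\rho\sigma}{\sigma+1}\|u\|_p^p\Big]\,dt,
\end{equation*}
and \eqref{mor} follows.
\end{proof}

\section{Proof of the main theorem}\label{Proof}

Since $\overline{u(-t)}$ is a solution whenever $u$ is, we consider only $t\geq0$. A function $u\in C([0,T]:H^1)$ solves \eqref{nls} if and only if
\begin{equation}\label{duh}
u=W(t)\phi-i\DD N(u).
\end{equation}
Let $k=Ck_p$ be the bound in Lemma \ref{disp} for $b=p$, and let $\KK f(t)=\int_0^tk(t-t')f(t')\,dt'$. Since $\La$ commutes with $W(t)$,
\begin{equation}\label{DK}
\|\DD F(t)\|_p\leq\KK(\|F\|_{p'})(t),\qquad\|\DD F(t)\|_{1,p}\leq\KK(\|F\|_{1,p'})(t).
\end{equation}
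For the same reason, Proposition \ref{StriEst} can be applied to $\La\phi$ and $\La F$. Fix a finite $m\geq\max(2,p/(p-2))$ so large that $\theta_pm'<1$. Then $k\in L^1(\R)\cap L^{m'}(\R)$.

\begin{lemma}\label{Volt}
Let $0<T\leq\infty$. Suppose that $f,g\in L^2(0,T)$ and $V\in L^m(0,T)$ are nonnegative, $\|V\|_{L^m}\leq M$, and $f\leq g+\KK(Vf)$. Then $\|f\|_{L^2}\leq C(M)\|g\|_{L^2}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Volt}]
Let $\kappa=\|k\|_{L^{m'}}$. For any interval $J$, the inequalities of Young and H\"older give
\begin{equation*}
\|\KK(\mathbf{1}_JVf)\|_{L^2}\leq\kappa\|V\|_{L^m(J)}\|f\|_{L^2(J)}.
\end{equation*}
Choose $0=t_0<\dots<t_L=T$, with $L\leq1+(2\kappa M)^m$, such that $\kappa\|V\|_{L^m(t_{j-1},t_j)}\leq1/2$ for each $j$. The numbers $y_j=\|f\|_{L^2(0,t_j)}$ satisfy $y_0=0$ and $y_j\leq\|g\|_{L^2}+\kappa My_{j-1}+y_j/2$. The lemma follows by induction.
\end{proof}

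\emph{Step 1: uniqueness.} Let $u,\widetilde u$ be solutions on $I=[0,T]$ with data $\phi,\widetilde\phi$. By \eqref{duh}, \eqref{DK} and \eqref{N0}, Lemma \ref{Volt} applies with $f=\|u-\widetilde u\|_p$, $g=\|W(t)(\phi-\widetilde\phi)\|_p$, and $V=V(u,\widetilde u)$, which is bounded on $I$. With Proposition \ref{StriEst} (i) we obtain
\begin{equation}\label{lip}
\|u-\widetilde u\|_{L^2_IL^p}\leq C\big(\|V(u,\widetilde u)\|_{L^m(I)}\big)\|\phi-\widetilde\phi\|_2.
\end{equation}
In particular, solutions are unique.

\emph{Step 2: local existence.} Choose $R=C\|\phi\|_{H^1}$ so that $W(t)\phi$ has norm at most $R/2$ in both $L^\infty_\R L^p$ and $L^2_\R W^{1,p}$. Choose $I=[0,T]$, with $T=T(R)$, so that $V(f,g)\int_0^Tk\leq1/2$ whenever $\|f\|_p,\|g\|_p\leq R$. The set
\begin{equation*}
\mathcal{B}=\{u\in C(I:L^p):\ \|u\|_{L^\infty_IL^p}\leq R,\ \|u\|_{L^2_IW^{1,p}}\leq R\}
\end{equation*}
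is closed in $C(I:L^p)$, because balls of $L^2_IW^{1,p}$ are weakly compact. Let $\Gamma u$ be the right side of \eqref{duh}. If $u\in\mathcal{B}$, then $N(u)\in L^2_IW^{1,p'}$, so $\Gamma u\in C(I:H^1)$ by Proposition \ref{StriEst}. By \eqref{DK}, \eqref{N0} and \eqref{N1}, $\Gamma$ maps $\mathcal{B}$ to itself and is a contraction in the norm of $C(I:L^p)$. Its fixed point is a solution, and it belongs to $L^2_IW^{1,p}$.

\emph{Step 3: conservation laws.} Lemma \ref{mult} with $B=i$ shows that $E^0(u)$ is constant. For the energy we use the integrability just obtained, in the spirit of \cite{Oz}. Let $u_\ep=P_\ep u\in C^1(I:H^1)$ and $R_\ep=N(u_\ep)-P_\ep N(u)$. The differential of $E^1$ at $u_\ep$ is $-\Delta u_\ep+N(u_\ep)=i\partial_tu_\ep+R_\ep$, so
\begin{equation}\label{energy}
\frac{d}{dt}E^1(u_\ep)=(R_\ep,\partial_tu_\ep)=(\La R_\ep,\,P_\ep\La^{-1}\partial_tu).
\end{equation}
The function $\La^{-1}\partial_tu=-i\La u-i\La^{-2}\La N(u)$ belongs to $L^2_IL^p$. Moreover, $R_\ep(t)\to0$ in $W^{1,p'}$ whenever $u(t)\in W^{1,p}$, and $\|R_\ep(t)\|_{1,p'}\leq C(R)\|u(t)\|_{1,p}$. By dominated convergence, \eqref{energy} tends to $0$ in $L^1(I)$. Since $u_\ep(t)\to u(t)$ in $H^1$ for each $t$, the energy $E^1(u)$ is constant.

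The energy bounds $\|u(t)\|_{H^1}$, so Step 2 can be repeated with a fixed time step. Thus $u$ is global and belongs to $L^2_IW^{1,p}$ for every bounded interval $I$.

\emph{Step 4: the uniform bound and scattering.} Let $\R_+=[0,\infty)$. Conservation of energy and Proposition \ref{MoraIneq} bound $\|u(t)\|_p^{p-2}$ in $L^\infty(\R_+)$ and in $L^{p/(p-2)}(\R_+)$. Hence
\begin{equation}\label{Vm}
\|V(u,0)\|_{L^\infty(\R_+)}+\|V(u,0)\|_{L^m(\R_+)}\leq C(\|\phi\|_{H^1}).
\end{equation}
By \eqref{duh}, \eqref{DK} and \eqref{N1}, the function $f=\|u\|_{1,p}$ satisfies \eqref{idea}, that is,
\begin{equation*}
f\leq\|W(t)\phi\|_{1,p}+\KK\big(V(u,0)f\big).
\end{equation*}
Apply Lemma \ref{Volt} on $(0,T)$ and let $T\to\infty$. This bounds $u$ in $L^2_{\R_+}W^{1,p}$, and then \eqref{N1} gives
\begin{equation*}
\|N(u)\|_{L^2_{\R_+}W^{1,p'}}\leq C(\|\phi\|_{H^1}).
\end{equation*}
The bound \eqref{uniform} now follows from \eqref{duh} and Proposition \ref{StriEst}. By \eqref{dual},
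\begin{equation*}
\|W(-t_2)u(t_2)-W(-t_1)u(t_1)\|_{H^1}\leq C\|N(u)\|_{L^2_{[t_1,t_2]}W^{1,p'}}\to0\quad\text{ as }t_1,t_2\to\infty.
\end{equation*}
So $W(-t)u(t)$ has a limit $u_+$ in $H^1$. Since $W(t)$ is unitary on $H^1$, this limit is the unique function with $\|u(t)-W(t)u_+\|_{H^1}\to0$.

\emph{Step 5: continuous dependence.} Let $\phi_j\to\phi$ in $H^1$, with solutions $u_j$ and $u$. By \eqref{Vm}, the functions $V_j=V(u_j,u)$ are bounded in $L^\infty(\R_+)\cap L^m(\R_+)$. So $u_j\to u$ in $L^2_{\R_+}L^p$ by \eqref{lip}. The functions $\omega(u_j,u)$ are uniformly bounded, and any subsequence has a further subsequence that tends to $0$ almost everywhere. Therefore $e_j=\omega(u_j,u)\|u\|_{1,p}$ tends to $0$ in $L^2(\R_+)$. With $f_j=\|u_j-u\|_{1,p}$, the bounds \eqref{N1} and \eqref{DK} give
\begin{gather*}
\|N(u_j)-N(u)\|_{1,p'}\leq V_jf_j+e_j,\\
f_j\leq\big(\|W(t)(\phi_j-\phi)\|_{1,p}+\KK e_j\big)+\KK(V_jf_j).
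\end{gather*}
By Lemma \ref{Volt}, $f_j\to0$ in $L^2(\R_+)$, and so $N(u_j)\to N(u)$ in $L^2_{\R_+}W^{1,p'}$. Proposition \ref{StriEst} then shows that $u_j\to u$ in $S^1_q(\R_+)$. This proves Theorem \ref{Main}. \qed

\end{document}
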